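\documentclass[reqno,11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On stationary solutions of Lindley-type recursions\\ without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider recursions $W_{n+1}=g(W_n,\xi_n)$ with stationary ergodic input, where $g$ is non-expansive in its first argument on a closed convex subset of a finite-dimensional normed space. We show that the conclusion of Loynes' theorem holds without monotonicity: if one trajectory is tight, then there is a stationary solution that is a function of the past input. For a norm with $N$ pairs of facets, every ergodic stationary regime takes at most $2^NN!$ values given the input, and this bound is attained. If the input is also mixing, the law of $W_n$ is asymptotically periodic. For the queue $W_{n+1}=\max\{0,X_n+Y_nW_n\}$ with $\p[Y_0\leqslant0]>0$ we need no bound on $Y_n$. We prove that a stationary solution always exists, describe all stationary regimes, and give an explicit necessary and sufficient condition for uniqueness.
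\end{abstract}

\section{Introduction}\label{s:intro}
A large part of queuing theory rests on recursions of the form
\begin{equation}\label{eq:rec}
W_{n+1}=g(W_n,\xi_n),
\end{equation}
the prototype being Lindley's $g(w,x)=\max\{0,w+x\}$ \cite{lindley}. The first question about such a recursion is whether a stationary ergodic input $\{\xi_n\}$ produces a stationary state. Loynes \cite{loynes} answered it when $g$ is continuous and non-decreasing in $w$. If the system is started empty ever further in the past, the present state increases. When its limit is finite, this limit is a stationary solution and a function of the past input. The same conclusion is known for recursions that contract on average (Brandt \cite{brandt}, Elton \cite{elton}), and for recursions with renovating events, at which the past is forgotten (Borovkov and Foss \cite{bf}).

Queues whose service and interarrival times depend on the waiting times need not have any of these properties. Whitt \cite{whitt} showed that a linear dependence leads to
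\begin{equation}\label{eq:whitt}
W_{n+1}=\max\{0,X_n+Y_nW_n\},
\end{equation}
where $X_n$ is the nominal service time minus the nominal interarrival time. Boxma and Vlasiou \cite{bv} studied the case $Y_n=\pm1$, which contains both Lindley's recursion and an alternating service model, and they single out the loss of monotonicity as its distinguishing feature. The model is formulated for stationary ergodic input, and $\{W_n\}$ is tight if $\p[Y_0\leqslant0]>0$. However, the convergence theorem in \cite[Section 2]{bv} assumes independence and $\p[Y_0\leqslant0,X_0\leqslant0]>0$. Later work \cite{blmp,pv} also assumes independence. The difficulty is visible already for $W_{n+1}=\max\{0,1-W_n\}$. Here Loynes' scheme oscillates, and the stationary solution $1/2$ attracts no other point of $[0,\infty)$.

For general continuous $g$, tightness gives only a \emph{weak} solution, which lives on an enlarged probability space and is not determined by the input. See Brandt, Franken and Lisek \cite{bfl} and Anantharam and Konstantopoulos \cite{ak}, and Moyal \cite{moyal} for a construction under additional assumptions. The enlargement cannot be avoided in general, since Brouwer's theorem has no random analogue (Ochs and Oseledets \cite{oo}).

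In this paper we show that it can be avoided as soon as $g$ does not increase distances. This property is shared by the recursion of \cite{bv}, by multi-server queues, and by the $(\min,\max,+)$ recursions that describe closed and synchronised networks. The results are the following.
\begin{itemize}
\item For non-expansive $g$ on a closed convex subset of $\R^d$, with any norm, tightness of one trajectory gives a stationary solution that is a function of the past input (Theorem~\ref{th:exist}). The same holds for Lipschitz constants $L$ with $\e[\log L]\leqslant0$. It fails for $L=1+\varepsilon$.
\item Every trajectory is asymptotic to a stationary set on which the recursion acts isometrically (Theorem~\ref{th:attract}). For a norm with $N$ pairs of facets, an ergodic weak solution takes at most $2^NN!$ values given the input, and this is sharp. For mixing input the law of $W_n$ is then asymptotically periodic (Theorem~\ref{th:poly}).
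\item For \eqref{eq:whitt} with $\p[Y_0\leqslant0]>0$, a stationary solution determined by the input exists without any further assumption. We find all weak solutions and decide uniqueness explicitly (Theorem~\ref{th:whitt}).
\end{itemize}
We do not give a general test for tightness, which depends on the model, and we do not treat discontinuous recursions such as loss systems.

Several ingredients come from deterministic dynamics. The use of Chebyshev centres is due to Brodskii and Milman \cite{bm} and Kirk \cite{kirk}. The principle that a non-expansive map is isometric on its limit sets is found in Dafermos and Slemrod \cite{ds}. That bounded orbits of a single non-expansive map are asymptotically periodic for polyhedral norms goes back to Akcoglu and Krengel and to Weller; see \cite{ln}. On the stochastic side, Theorem~\ref{th:exist} for $g(w,x)=w+x$ is the theorem that tight partial sums are coboundaries; see Moore and Schmidt \cite{ms}. For monotone homogeneous maps, stationary regimes have been obtained under conditions that make the system forget its initial state \cite{bacm,ep,mairesse}. No such condition is used here.

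Section~\ref{s:stab} deals with existence and attraction for an arbitrary norm, Section~\ref{s:poly} with polyhedral norms, and Section~\ref{s:affine} with Recursion~\eqref{eq:whitt}. Each section closes with special cases.

We end with the notation. The input $\{\xi_n,\ n\in\mathbb Z\}$ is stationary and ergodic, takes values in a Polish space, and is realised on its canonical space $(\Omega,\p)$ with shift $\theta$. The state space $E$ is a non-empty closed convex subset of $(\R^d,\|\cdot\|)$. The map $g$ is measurable, $E$-valued, and continuous in $w$. We write
$$
f_\omega=g(\cdot,\xi_0(\omega)),\qquad f^n_\omega=f_{\theta^{n-1}\omega}\circ\cdots\circ f_\omega,\qquad T(\omega,w)=(\theta\omega,f_\omega w),
$$
so that $W_n=f^n_\omega w$ if $W_0=w$. A \emph{strong solution} is a random variable $V$ with $V(\theta\omega)=f_\omega V(\omega)$ a.s. It is \emph{causal} if it is a.s.\ equal to a function of $\xi_{-1},\xi_{-2},\ldots$. A \emph{weak solution} is a $T$-invariant probability measure $\mu$ on $\Omega\times E$ with first marginal $\p$. Equivalently, its conditional laws satisfy $f_\omega\mu_\omega=\mu_{\theta\omega}$ a.s. Almost all ergodic components of a weak solution are weak solutions. A \emph{stationary set} is a random non-empty compact set $K$ with $f_\omega K_\omega=K_{\theta\omega}$ a.s.

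We often use the fact that a random variable $r$ with $r\circ\theta\leqslant r$ is a.s.\ constant. The random sets below are measurable by the standard rules \cite{cv}, and null sets are discarded by passing to a $\theta$-invariant set of full measure.

\section{Stability}\label{s:stab}
Unless stated otherwise, we assume in this section and the next that
\begin{equation}\label{eq:ne}
\|g(w,x)-g(w',x)\|\leqslant\|w-w'\|\qquad\text{for all }w,w',x.
\end{equation}
Our stability condition is formally weaker than tightness. It asks that for some $w\in E$ and $R<\infty$,
\begin{equation}\label{eq:stab}
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\p\bigl[\|f^k_\omega w\|\leqslant R\bigr]>0 .
\end{equation}

The first step is the usual averaging argument (compare \cite{ak}), and it does not need \eqref{eq:ne}. The random sub-probability measures on $E$ form a compact metrisable set in the weak$^*$ topology of the dual of $L^1(\Omega;C_0(E))$. For fixed $w$, define $\nu^n$ in this set by
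\begin{equation}\label{eq:avg}
\nu^n_\omega=\frac1n\sum_{k=0}^{n-1}\delta_{f^k_{\theta^{-k}\omega}w},\qquad\text{so that}\qquad\int\phi\dd\nu^n=\frac1n\sum_{k=0}^{n-1}\e\bigl[\phi(T^k(\omega,w))\bigr].
\end{equation}

\begin{lemma}\label{l:weak}
Every non-zero limit point $\mu$ of $\{\nu^n\}$ is a constant multiple of a weak solution, and $\mu_\omega$ is a function of the past input. Under \eqref{eq:stab} such a limit point exists.
\end{lemma}
\begin{proof}
Let $\phi\in L^1(\Omega;C_0(E))$ and $\chi\in C_c(E)$ take values in $[0,1]$. Along the subsequence,
$$
\int\chi\cdot(\phi\circ T)\dd\mu=\lim\int\chi\cdot(\phi\circ T)\dd\nu^n\leqslant\lim\int\phi\circ T\dd\nu^n=\int\phi\dd\mu .
$$
Letting $\chi\uparrow1$ gives $T\mu\leqslant\mu$. The total masses agree, so $T\mu=\mu$. Then $\mu_\omega(E)$ is $\theta$-invariant, hence constant. Each $\nu^n_\omega$ is a function of the past, and weak$^*$ limits preserve this. For the last assertion, test against a $\chi$ that equals $1$ on $\{\|w\|\leqslant R\}$.
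\end{proof}

Non-expansiveness makes weak solutions rigid.

\begin{lemma}\label{l:rigid}
Let $\mu,\mu'$ be weak solutions, and let $K_\omega,K'_\omega$ be the supports of $\mu_\omega,\mu'_\omega$. Almost surely, $f_\omega K_\omega=K_{\theta\omega}$ and
\begin{equation}\label{eq:iso}
\|f_\omega u-f_\omega v\|=\|u-v\|\qquad\text{for all }u\in K_\omega,\ v\in K'_\omega .
\end{equation}
If $\mu$ is ergodic, there is a deterministic function $c$ such that, almost surely,
\begin{equation}\label{eq:unif}
\mu_\omega\{v:\|u-v\|\leqslant t\}=c(t)\qquad\text{for all }u\in K_\omega,\ t\geqslant0,
\end{equation}
and $K$ is a stationary set.
\end{lemma}
\begin{proof}
The measure $\p(\mathrm d\omega)\mu_\omega(\mathrm du)\mu'_\omega(\mathrm dv)$ is invariant under $(\omega,u,v)\mapsto(\theta\omega,f_\omega u,f_\omega v)$. So the two sides of \eqref{eq:iso} have the same law. By \eqref{eq:ne} they are equal almost everywhere, and by continuity they are equal on the supports. Taking $\mu'=\mu$, we see that $f_\omega K_\omega$ is an isometric image of a complete set, hence closed. It is dense in $K_{\theta\omega}$, and so equals it.

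For bounded continuous $\psi$, the function $(\omega,u)\mapsto\int\psi(\|u-v\|)\mu_\omega(\mathrm dv)$ is $T$-invariant by \eqref{eq:iso}. If $\mu$ is ergodic, this function is constant $\mu$-a.e. Being continuous in $u$, it is constant on all of $K_\omega$. A countable determining family of functions $\psi$ gives \eqref{eq:unif}. Since $c(1)>0$, the set $K_\omega$ contains at most $1/c(1)$ points at mutual distances greater than $2$. It is therefore bounded, hence compact.
\end{proof}

We now pass from a weak solution to a strong one. Put $C^0=E$, and let $K^0$ be the stationary set of an ergodic weak solution. Suppose that we have a random closed convex set $C^j$ with $f_\omega C^j_\omega\subset C^j_{\theta\omega}$, and a stationary set $K^j\subset C^j$. Define
$$
\rho_\omega(x)=\max_{y\in K^j_\omega}\|x-y\|,\qquad r_j(\omega)=\min_{x\in C^j_\omega}\rho_\omega(x),\qquad C^{j+1}_\omega=\{x\in C^j_\omega:\rho_\omega(x)=r_j(\omega)\}.
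$$
The set $C^{j+1}_\omega$ is non-empty, compact and convex. Since $f_\omega$ maps $K^j_\omega$ \emph{onto} $K^j_{\theta\omega}$, we have $\rho_{\theta\omega}(f_\omega x)\leqslant\rho_\omega(x)$. Hence $r_j\circ\theta\leqslant r_j$, so $r_j$ is a constant, and consequently $f_\omega C^{j+1}_\omega\subset C^{j+1}_{\theta\omega}$.

If $r_j=0$, then $K^j$ is a single point, which is a strong solution. If $r_j>0$, we continue with
$$
K^{j+1}_\omega=\bigcap_{n\geqslant0}f^n_{\theta^{-n}\omega}C^{j+1}_{\theta^{-n}\omega}.
$$
This is a decreasing intersection of non-empty compact sets, so it is a stationary set contained in $C^{j+1}$.

When $r_j>0$ we have $\dim C^{j+1}_\omega<\dim C^j_\omega$. Indeed, otherwise the two sets have the same affine hull. Take $x$ in the relative interior of $C^{j+1}_\omega$ and $y\in K^j_\omega$ with $\|x-y\|=r_j$. For small $\varepsilon>0$, the point $x+\varepsilon(x-y)$ lies in $C^{j+1}_\omega$ and is at distance $(1+\varepsilon)r_j$ from $y$, which is impossible. Thus $r_j=0$ for some $j\leqslant d$.

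Next we show that every strong solution $V$ is causal. Given $\varepsilon>0$, there are $n\geqslant0$ and an $E$-valued function $Z$ of $\{\xi_k,\ k<n\}$ with $\e[1\wedge\|V-Z\|]<\varepsilon$. Then $f^n_\omega Z$ is also a function of $\{\xi_k,\ k<n\}$, and
$$
\|V\circ\theta^n-f^n_\omega Z\|\leqslant\|V-Z\|.
$$
Shifting back by $n$, we find a function $Z'$ of $\{\xi_k,\ k<0\}$ with $\e[1\wedge\|V-Z'\|]<\varepsilon$. Since $\varepsilon$ is arbitrary, $V$ is causal.

Finally, a strong solution makes every trajectory tight, because
\begin{equation}\label{eq:bound}
\|f^n_\omega w-V(\theta^n\omega)\|\leqslant\|w-V(\omega)\|.
\end{equation}
We have proved the first main result.

\begin{theorem}\label{th:exist}
Let the input be stationary and ergodic, and let $g$ satisfy \eqref{eq:ne}. The following are equivalent:
\begin{enumerate}
\item[(a)] Condition \eqref{eq:stab} holds for some $w$ and $R$;
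\item[(b)] $\{W_n\}$ is tight for every initial state;
\item[(c)] there is a weak solution;
\item[(d)] there is a causal strong solution.
\end{enumerate}
Moreover, every strong solution is causal.
\end{theorem}

Assume from now on that these conditions hold. The solution need not be unique, so we ask where a trajectory goes. Choose a sequence $\mu^1,\mu^2,\ldots$ that is weak$^*$ dense among the ergodic weak solutions. Denote their stationary sets by $\Gamma^1,\Gamma^2,\ldots$, and let $M_\omega$ be the closure of $\bigcup_j\Gamma^j_\omega$. By Lemma~\ref{l:rigid}, $f_\omega$ maps $M_\omega$ isometrically onto $M_{\theta\omega}$.

Put $\Delta(\omega,w)=1\wedge\dist(w,M_\omega)$. For $\chi\in C_c(E)$, the integral of $\chi\Delta$ vanishes for each $\mu^j$. By density and ergodic decomposition it vanishes for every weak solution. Thus $M$ carries all weak solutions.

Fix $w$. By tightness, every limit point of \eqref{eq:avg} has mass one and is a weak solution, and $\int\Delta\dd\nu^n\to0$. On the other hand, $\Delta(T^n(\omega,w))$ is non-increasing in $n$. It follows that
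$$
\delta_n=\dist(f^n_\omega w,M_{\theta^n\omega})\to0\qquad\text{a.s.}
$$
This holds simultaneously for a countable dense set of $w$, and by \eqref{eq:ne} for all $w$. Choose $u_n\in M_\omega$ with $\|f^n_\omega u_n-f^n_\omega w\|=\delta_n$. For $m\geqslant n$,
$$
\|u_m-u_n\|=\|f^m_\omega u_m-f^m_\omega u_n\|\leqslant\delta_m+\delta_n .
$$
Hence $u_n$ converges to some $u\in M_\omega$, and $\|f^n_\omega u-f^n_\omega w\|\leqslant\|u-u_n\|+\delta_n\to0$. The point $u$ is unique, since the maps are isometric on $M$.

Lastly, let $\psi$ be bounded and Lipschitz. By Birkhoff's theorem for the measures $\mu^j$, the averages $n^{-1}\sum_{k<n}\psi(f^k_\omega v)$ converge for a dense set of $v\in M_\omega$. They are equicontinuous in $v$. So they converge for all $v\in M_\omega$, and by the previous paragraph for all $v\in E$. The empirical distributions are tight by \eqref{eq:bound}, so countably many $\psi$ suffice. This gives the following description.

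\begin{theorem}\label{th:attract}
Under the conditions of Theorem~\ref{th:exist}(a)--(d), there is a random closed set $M$ that carries every weak solution and a.s.\ has the following properties.
\begin{enumerate}
\item[(i)] The map $f_\omega$ is an isometry of $M_\omega$ onto $M_{\theta\omega}$.
\item[(ii)] For every $w\in E$ there is exactly one $u\in M_\omega$ with $\|f^n_\omega w-f^n_\omega u\|\to0$.
\item[(iii)] For every $w\in E$, the empirical distribution of $W_0,\ldots,W_{n-1}$ converges weakly to a probability measure.
\end{enumerate}
In particular, if the weak solution is unique, then it is a causal strong solution and attracts every trajectory almost surely.
\end{theorem}

\subsection*{The case $\e[\log L]\leqslant0$}
The results of \cite{brandt,elton} require a negative exponent. Existence persists when the mean logarithmic Lipschitz constant is zero.

\begin{corollary}\label{c:crit}
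Replace \eqref{eq:ne} by the assumption that $f_\omega$ has Lipschitz constant at most $L(\omega)$, where $\e[\log^+L]<\infty$ and $\e[\log L]\leqslant0$. If \eqref{eq:stab} holds, then there is a causal strong solution.
\end{corollary}
\begin{proof}
Let $\mu$ be the weak solution from Lemma~\ref{l:weak}. Under $\p(\mathrm d\omega)\mu_\omega(\mathrm du)\mu_\omega(\mathrm dv)$, put $D=\|u-v\|$ and $D'=\|f_\omega u-f_\omega v\|$. If $D=0$ a.s., then $\mu_\omega$ is a point mass depending only on the past, and we are done.

Otherwise, condition on $\{D>0\}$, which is invariant up to a null set. The conditioned measure is invariant, and its first marginal is $\p$ by ergodicity. Under it, $D$ and $D'$ have the same law, and $\log D'-\log D\leqslant\log L$. A difference of two identically distributed variables has mean zero if its positive part is integrable, as one sees by truncating both variables. Since $\e[\log L]\leqslant0$, it follows that $D'=LD$ a.s.

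Let $r(\omega)>0$ be the smallest conditional median of $D$ given $\omega$. Then $r\circ\theta=Lr$, so $f_\omega$ is non-expansive from the norm $\|\cdot\|/r(\omega)$ to the norm $\|\cdot\|/r(\theta\omega)$. Lemma~\ref{l:rigid}, the construction of the sets $C^j$ and the proof of causality use only this property, when distances in the fibre over $\omega$ are divided by $r(\omega)$.
\end{proof}

\subsection*{The case $L>1$}
No expansion can be allowed in general. Take $E=[-1,1]$, let the $\xi_n$ be i.i.d.\ and uniform on $\{-\varepsilon,\varepsilon\}$, and put $g(w,x)=(x-w)/(1-xw)$. The Lipschitz constant is $(1+\varepsilon)/(1-\varepsilon)$, and all trajectories are bounded.

Suppose that $V$ is a strong solution. The event $\{|V|=1\}$ is invariant. If it has probability one, then $V\circ\theta=-V$, which is impossible for i.i.d.\ input. If it has probability zero, then $U=\operatorname{artanh}V$ satisfies $U\circ\theta=\operatorname{artanh}\xi_0-U$. The tight sequence $U\circ\theta^{2n}-U$ would then be a non-degenerate random walk. Hence no strong solution exists.

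\section{The polyhedral case}\label{s:poly}
For the Euclidean norm, a random rotation shows that the conditional laws $\mu_\omega$ can be diffuse. In queuing applications the norm is usually of the form
\begin{equation}\label{eq:poly}
\|w\|=\max_{1\leqslant i\leqslant N}|\ell_i(w)|
\end{equation}
with linear functionals $\ell_i$. We assume this throughout the section. Then \eqref{eq:unif} is very restrictive.

\begin{lemma}\label{l:count}
Let $\nu$ be a probability measure with compact support $K$. Suppose that the law of $\|z-\cdot\|$ under $\nu$ is the same for all $z\in K$. Then $K$ has at most $2^NN!$ points.
\end{lemma}
\begin{proof}
We prove the following by induction on $m$. If $I\subset\{1,\ldots,N\}$ has $N-m$ elements, and the $\ell_i$ with $i\in I$ are constant on $B\subset K$, then $B$ has at most $2^mm!$ points. This is clear for $m=0$, and the lemma is the case $m=N$.

Let $m\geqslant1$, and suppose that $B$ has at least two points. The function $e(u)=\max_{i\in I}|\ell_i(z-u)|$, taken to be $0$ if $I$ is empty, is the same for all $z\in B$. It satisfies $e(u)\leqslant\|z-u\|$, with strict inequality for $u\in B\setminus\{z\}$. For $z\in B$ define
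$$
r(z)=\sup\{\|z-u\|:u\in K,\ \|z-u\|>e(u)\}.
$$
We claim that
\begin{equation}\label{eq:r}
r(z)=\sup\bigl\{t\geqslant0:\nu\{\|z-\cdot\|>t\}>\nu\{e>t\}\bigr\}.
\end{equation}
The difference of the two probabilities is $\nu\{u:e(u)\leqslant t<\|z-u\|\}$. If it is positive, then $t<r(z)$. Conversely, suppose that $e(u)<t<\|z-u\|$ for some $u\in K$. These inequalities hold in a neighbourhood of $u$, so the difference is positive. This proves \eqref{eq:r}. By the hypothesis, $r(z)$ therefore does not depend on $z\in B$.

Fix $z\in B$, and take $u_n\in K$ with $\|z-u_n\|>e(u_n)$ and $\|z-u_n\|\to r(z)$. Along a subsequence, $\|z-u_n\|=\ell(z-u_n)$ for one functional $\ell=\pm\ell_i$, and necessarily $i\notin I$. Suppose that $\ell(z')=\ell(z)+\delta$ for some $z'\in B$ and $\delta>0$. Then
$$
\|z'-u_n\|\geqslant\|z-u_n\|+\delta>e(u_n),
$$
so $r(z')\geqslant r(z)+\delta$, a contradiction. Thus each point of $B$ maximises over $B$ one of the $2m$ functionals $\pm\ell_i$, $i\notin I$. This covers $B$ by $2m$ sets, on each of which one more $\ell_i$ is constant. Hence $B$ has at most $2m\cdot2^{m-1}(m-1)!$ points.
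\end{proof}

By Lemmas~\ref{l:rigid} and~\ref{l:count}, the conditional laws of an ergodic weak solution are uniform on $k=1/c(0)\leqslant2^NN!$ points.

The bound extends to the whole of $M$. The function $\dist(v,\Gamma^j_\omega)$ is $T$-invariant on $M$, so it equals a constant $d_{ij}$ for $v\in\Gamma^i_\omega$. This constant is both the smallest distance and the Hausdorff distance between $\Gamma^i_\omega$ and $\Gamma^j_\omega$. For each sequence $(j_m)$ that is Cauchy with respect to $(d_{ij})$, the sets $\Gamma^{j_m}$ converge to a stationary set with at most $2^NN!$ points. Every $u\in M_\omega$ is a limit of points $v_m\in\Gamma^{j_m}_\omega$, and $d_{j_mj_l}\leqslant\|v_m-v_l\|$. So $u$ belongs to one of these limit sets.

To obtain convergence in distribution, suppose that the input is \emph{mixing}. This means that $\p[A\cap\theta^{-n}B]\to\p[A]\p[B]$ for all events $A$ and $B$. We use the theorem of Rudolph \cite{rudolph} that a weakly mixing isometric extension of a mixing transformation is mixing. Finite-to-one extensions are isometric.

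\begin{lemma}\label{l:mix}
Let $(T,\mu)$ be an ergodic $k$-point extension of a mixing transformation $\theta$. Its eigenvalues are $k$-th roots of unity. For $\eta\in L^1(\mu)$, bounded $\psi$ and fixed $r$, the sequence $\int\eta\cdot(\psi\circ T^{kn+r})\dd\mu$ converges as $n\to\infty$. If $1$ is the only eigenvalue, then $T$ is mixing.
\end{lemma}
\begin{proof}
An eigenfunction of $T$ with eigenvalue $\lambda$ has constant modulus. The product of its values over a fibre is an eigenfunction of $\theta$ with eigenvalue $\lambda^k$, so $\lambda^k=1$. The eigenvalues of $T$ are simple, and every eigenfunction of $T^k$ is a linear combination of eigenfunctions of $T$. Therefore $T^k$ has finitely many ergodic components, and each is weakly mixing. Each is a finite-to-one extension of $\theta^k$, hence mixing by Rudolph's theorem. This gives the convergence. The last assertion is Rudolph's theorem itself.
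\end{proof}

Fix $w\in E$ and $\varepsilon>0$. By Theorem~\ref{th:attract}, we can choose measurably an index $j(\omega)$ and a point $v(\omega)\in\Gamma^{j(\omega)}_\omega$ with $\lim_n\|f^n_\omega w-f^n_\omega v(\omega)\|<\varepsilon$. Restricted to $\{j(\omega)=j\}$, the law of $(\omega,v(\omega))$ has a bounded density with respect to $\mu^j$, because $\mu^j_\omega$ is uniform on a finite set.

Let $q$ be the least common multiple of $1,2,\ldots,2^NN!$, and let $\psi$ be bounded and $1$-Lipschitz. By Lemma~\ref{l:mix}, summed over $j$, the sequence $\e[\psi(f^{qn+r}_\omega v(\omega))]$ converges. Hence the upper and lower limits of $\e[\psi(W_{qn+r})]$ differ by at most $2\varepsilon$. Since $\varepsilon$ is arbitrary and $\{W_n\}$ is tight, we arrive at the following theorem.

\begin{theorem}\label{th:poly}
Let $g$ satisfy \eqref{eq:ne} for the norm \eqref{eq:poly}, and let \eqref{eq:stab} hold.
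\begin{enumerate}
\item[(i)] For every ergodic weak solution there is a $k\leqslant2^NN!$ such that $\mu_\omega$ is a.s.\ uniform on $k$ points.
\item[(ii)] The set $M$ of Theorem~\ref{th:attract} is a union of stationary sets with at most $2^NN!$ points each. Almost surely, every trajectory is asymptotic to one of them.
\item[(iii)] There is an integer $q$, depending only on $N$, with the following property. If the input is mixing, then for every initial state $w$ and every $r$, the sequence $W_{qn+r}$ converges in distribution as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $2^NN!$ is attained for every $N$. Take $E=\R^N$ with the supremum norm. Let $\{W_n\}$ be i.i.d.\ and uniform on the $2^NN!$ signed permutations of the vector $(1,2,\ldots,N)$, and let $\xi_n$ be the signed permutation matrix that takes $W_n$ to $W_{n+1}$. The input is i.i.d.\ and independent of $W_0$, and the resulting weak solution is ergodic.
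\end{remark}

\subsection*{The case of constant input}
If $g(w,x)$ does not depend on $x$, Theorem~\ref{th:poly} says that bounded orbits converge to periodic orbits of length at most $2^NN!$. This bound is due to Martus. We know his thesis only through \cite{ls}, and the counting in Lemma~\ref{l:count} may be close to his. For a single map the bound is not optimal: Lemmens and Scheutzow \cite{ls} improved it to $\max_k2^k\binom Nk$, and Nussbaum has conjectured $2^N$. The remark above shows that no such improvement is possible for random input.

\subsection*{Three queuing models}
Theorems~\ref{th:exist}--\ref{th:poly} apply to the following models for every stationary ergodic input.

\emph{Cyclic service.} A server visits $m$ stations in turn, with preparation times $B_n$ and service times $A_n$. The waiting times of the server satisfy
$$
W_n=\max\Bigl\{0,\ B_n-\sum_{i=1}^{m-1}(A_{n-i}+W_{n-i})\Bigr\}.
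$$
For $m=2$ this is the alternating model of \cite{bv}. Take $(W_{n-1},\ldots,W_{n-m+1})$ as the state, with the norm $\|u\|=\max_{i\leqslant j}|u_i+\cdots+u_j|$. If two states differ by $u$, the next waiting times differ by $u_0=-\lambda(u_1+\cdots+u_{m-1})$ for some $\lambda\in[0,1]$. Hence
$$
u_0+u_1+\cdots+u_j=(1-\lambda)(u_1+\cdots+u_j)-\lambda(u_{j+1}+\cdots+u_{m-1}),
$$
which gives \eqref{eq:ne}. Tightness follows from $W_n\leqslant B_n$.

\emph{Several servers.} In the FCFS queue with $s$ servers, let a customer who has waited $w$ receive service $\max\{0,B_n-cw\}$, where $0\leqslant c\leqslant2$. The recursion for the ordered workload vector is not monotone if $c>1$. It is non-expansive in the supremum norm, since sorting and the map $w\mapsto\max\{w,B_n+(1-c)w\}$ are. It is dominated by the ordinary $s$-server queue, so it is tight if $\e[B_0]<s\,\e[A_0]$ \cite{loynes}.

\emph{Closed and synchronised networks.} Let $F_n:\R^d\to\R^d$ be monotone, with $F_n(x+c\mathbf 1)=F_n(x)+c\mathbf 1$; see \cite{bacm}. Such maps act on $\R^d/\R\mathbf 1$, where Loynes' order is lost, and they are non-expansive for the norm $\max_{i<j}|x_i-x_j|$. So whenever the differences between the coordinates of one trajectory are tight, there are a causal stationary sequence $V_n$ and a stationary sequence $\lambda_n$ with $F_n(V_n)=V_{n+1}+\lambda_n\mathbf 1$.

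\section{The affine case}\label{s:affine}
We return to \eqref{eq:whitt}, with $E=[0,\infty)$ and $\xi_n=(X_n,Y_n)$. We drop \eqref{eq:ne} and make no moment assumption. If $Y_0>0$ a.s., Loynes' theory applies. If $\p[Y_0=0]>0$, the past is forgotten whenever $Y_n=0$, and there is a unique solution, which is causal. We therefore assume that $Y_0\neq0$ a.s.\ and $\p[Y_0<0]>0$.

Put $\Pi_0=1$, $S_0=0$, and
$$
\Pi_k=Y_{-1}\cdots Y_{-k},\qquad S_k=\sum_{i=1}^k\Pi_{i-1}X_{-i}.
$$
Everything is decided by the two random variables
\begin{equation}\label{eq:ab}
a=\sup\{S_k:\Pi_k>0\},\qquad b=\inf\{S_k:\Pi_k<0\}.
\end{equation}
Let $H_k=[S_k,\infty)$ if $\Pi_k>0$, and $H_k=(-\infty,S_k]$ if $\Pi_k<0$. Let $c_k$ be the nearest-point projection of $\R$ onto $H_k$. By induction on $m$,
$$
f^m_{\theta^{-m}\omega}w=c_0\circ\cdots\circ c_{m-1}(S_m+\Pi_mw),\qquad\text{so}\qquad f^m_{\theta^{-m}\omega}E=c_0\circ\cdots\circ c_m(\R).
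$$
The last set equals $H_0\cap\cdots\cap H_m$ as long as this intersection is non-empty, and it is a single point afterwards. These sets decrease and are eventually compact. Their intersection $J_\omega$ is therefore a stationary set. It equals $[a,b]$ if $a<b$, and it is a single point if $a\geqslant b$.

Every weak solution is carried by $J$, since $\mu_\omega=f^m_{\theta^{-m}\omega}\mu_{\theta^{-m}\omega}$ for all $m$. By stationarity,
\begin{equation}\label{eq:pull}
\sup_{w\geqslant0}\dist(f^n_\omega w,J_{\theta^n\omega})\to0\qquad\text{in probability.}
\end{equation}
If $J_\omega$ is a point, then so is $J_{\theta\omega}$. Hence $\p[a<b]$ is $0$ or $1$. When it is $0$, the point $J$ is a causal strong solution and is the only weak solution.

Suppose now that $a<b$ a.s. Each $f_\omega$ is increasing or decreasing in the weak sense, so it maps the endpoints of $J_\omega$ onto those of $J_{\theta\omega}$. Thus $\frac12(\delta_a+\delta_b)$ is a weak solution.

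Let $h_\omega(w)=X_0+Y_0w$ be the unreflected map, with iterates $h^n_\omega$. Since $J_{\theta\omega}$ contains positive points, we have $J_{\theta\omega}=h_\omega J_\omega\cap[0,\infty)$. In particular $h_\omega^{-1}J_{\theta\omega}\subset J_\omega$, and so
$$
C_\omega=\bigcap_{n\geqslant0}(h^n_\omega)^{-1}J_{\theta^n\omega}
$$
is a decreasing intersection of non-empty compact intervals. It satisfies $h_\omega C_\omega=C_{\theta\omega}$. Its midpoint $V$ is non-negative and solves $V\circ\theta=X_0+Y_0V$. Therefore $V$ is a strong solution of \eqref{eq:whitt}.

Write $|\cdot|$ for the length of an interval. We have $|C_{\theta\omega}|=|Y_0||C_\omega|$ and $|J_{\theta\omega}|\leqslant|Y_0||J_\omega|$. So the ratio $|C|/|J|$ cannot decrease under $\theta$, and it is a constant.

If this constant is positive, then $|J_{\theta\omega}|=|Y_0||J_\omega|$, so $h_\omega J_\omega=J_{\theta\omega}$ and $C=J$. The recursion is then affine on $J$, and $|w-V|/|J|$ is $T$-invariant.

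If the constant is zero, then $C=\{V\}$. For $w\in J_\omega\setminus\{V\}$ there is a first $n$ with $h^n_\omega w\notin J_{\theta^n\omega}$. At this time $h^n_\omega w<0$, so $f^n_\omega w=0$, which is an endpoint of $J_{\theta^n\omega}$. From then on the trajectory stays on the endpoints. By Poincar\'e recurrence, every weak solution is carried by $\{a,V,b\}$.

It remains to study the law of $W_n$ when $a<b$. Put $\sigma_n=\sgn(Y_0\cdots Y_{n-1})$, and define
$$
G(\omega,t)=\begin{cases}V+t(b-V),&0\leqslant t\leqslant1,\\ V+t(V-a),&-1\leqslant t<0.\end{cases}
$$
For every initial state $w$ there is a random $t\in[-1,1]$ such that
\begin{equation}\label{eq:G}
W_n-G(\theta^n\omega,t\sigma_n)\to0\qquad\text{in probability.}
\end{equation}
For $w\in J_\omega$ this follows from the last two paragraphs. For $w>b$, the point $f^n_\omega w$ lies at or beyond the endpoint $f^n_\omega b$ of $J_{\theta^n\omega}$, so \eqref{eq:pull} gives \eqref{eq:G} with $t=1$. In the same way, $t=-1$ for $w<a$.

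Let the input be mixing. Consider $\hat\theta(\omega,s)=(\theta\omega,s\sgn Y_0)$ on $\Omega\times\{-1,1\}$, with $s$ a fair sign. Write $t=|t|s_0$. Replacing $|t|$ by a finitely valued variable within $\varepsilon$ of it changes $G$ by at most $\varepsilon|J_{\theta^n\omega}|$. On each level set of this variable, $G(\theta^n\omega,t\sigma_n)$ is then a fixed function of $\hat\theta^n(\omega,s_0)$, and the law of $(\omega,s_0)$ has a density bounded by $2$.

If $\hat\theta$ is not ergodic, it consists of two copies of $\theta$. Otherwise Lemma~\ref{l:mix} applies with $k=2$. Hence $W_{2n}$ and $W_{2n+1}$ converge in distribution, and so does $W_n$ unless $-1$ is an eigenvalue of $\hat\theta$. In that exceptional case, write a real eigenfunction as $\phi_0(\omega)+s\phi_1(\omega)$. Then $\phi_0\circ\theta=-\phi_0$, so $\phi_0=0$. Moreover $(\phi_1\circ\theta)\sgn Y_0=-\phi_1$, so $|\phi_1|$ is constant. With $\tau=\sgn\phi_1$ we get
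\begin{equation}\label{eq:per}
\sgn Y_0=-\tau\cdot(\tau\circ\theta)\qquad\text{for a measurable }\tau:\Omega\to\{-1,1\}.
\end{equation}
The next theorem collects these findings.

\begin{theorem}\label{th:whitt}
Let $\{(X_n,Y_n)\}$ be stationary and ergodic, with $Y_0\neq0$ a.s.\ and $\p[Y_0<0]>0$. Then \eqref{eq:whitt} has a strong solution. With $a$ and $b$ as in \eqref{eq:ab}, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $a\geqslant b$ a.s. The only weak solution is the causal solution $V=\lim_{m\to\infty}c_0\circ\cdots\circ c_m(0)$, and $W_n-V\circ\theta^n\to0$ in probability, uniformly in the initial state.
\item[(ii)] $a<b$ a.s., and $(b-a)\circ\theta=|Y_0|(b-a)$ a.s. Then $V=(a+b)/2$ is a causal strong solution. For each $t\in[0,1/2]$ the pair $\{V\pm t(b-a)\}$ is a stationary set, and every ergodic weak solution is carried by one of these pairs.
\item[(iii)] $a<b$ a.s., and there is a strong solution $V$ such that every trajectory from $[a,b]\setminus\{V\}$ merges in finite time with that of $a$ or of $b$. Every weak solution is carried by $\{a,V,b\}$.
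\end{enumerate}
The weak solution is unique if and only if (i) holds. If the input is mixing, then $W_{2n}$ and $W_{2n+1}$ converge in distribution from every initial state. So does $W_n$, except possibly when $a<b$ and \eqref{eq:per} holds.
\end{theorem}

\begin{remark}
If all $Y_n$ were positive, $c_0\circ\cdots\circ c_m(0)$ would be $\max_{k\leqslant m}S_k$. The formula in (i) is thus the direct extension of Loynes' formula, with a minimum replacing the maximum whenever $\Pi_k<0$.
\end{remark}

\subsection*{The case $Y_n=\pm1$}
This is the model of \cite{bv}. Here $|J|$ cannot increase, so it is constant, and (iii) does not occur. Uniqueness fails if and only if
$$
X_0=V\circ\theta-Y_0V\qquad\text{for a random variable }V\text{ bounded below by some }\varepsilon>0.
$$
Necessity follows from (ii). Conversely, this condition makes $[V-\varepsilon,V+\varepsilon]$ a stationary set, which must lie in $J$.

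Suppose further that $\{X_n\}$ and $\{Y_n\}$ are independent i.i.d.\ sequences with $\p[Y_0=1]=p<1$, and that uniqueness fails. The solution $V$ is causal, hence independent of $(X_0,Y_0)$. Its characteristic function satisfies $|\varphi_V|\leqslant|\varphi_X||\varphi_V|$, so $X_0$ is a constant $c$. As $p<1$, we have $0<V\leqslant c$, and this is incompatible with $p>0$. Thus $W_n$ has a unique limit law, with the single exception that $p=0$ and $X_0$ is a positive constant. The condition $\p[Y_0\leqslant0,X_0\leqslant0]>0$ in \cite[Theorem 1]{bv} is otherwise not needed for convergence.

\subsection*{The case $|Y_n|>1$}
With expansion, the strong solution may have to anticipate the input. Take $Y_n=-3$, and let the $X_n$ be i.i.d.\ and uniform on $[1,2]$. The periodicity of such chains was noted in \cite{blmp}. Here $a=0$ and $b=X_{-1}$, and (iii) holds with
$$
V=\sum_{k\geqslant0}(-1)^k3^{-k-1}X_k .
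$$
The endpoints are exchanged at every step, so they do not yield a strong solution for i.i.d.\ input. Hence $V$ is the only strong solution, and it is a non-constant function of the future. For Recursion~\eqref{eq:whitt}, existence survives any amount of expansion, but the causality in Theorem~\ref{th:exist} does not.

\end{document}
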